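\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\der}{\bm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title[Leaf-wise cohomology and poles]{Leaf-wise cohomology and the poles\\ of the semi-classical zeta function}
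\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsujii stated that the leaf-wise cohomology of the unstable foliation of an Anosov flow accounts for all zeros and poles of the semi-classical zeta function. We prove this on an explicit half-plane and show that it is false beyond it in general. For three-dimensional contact flows we compute the cohomological spectrum in the whole plane. It gives the semi-classical zeta function if the unstable bundle is smooth, and the entire determinant of Cvitanovi\'c and Vattay otherwise. For a generic such flow, the semi-classical zeta function has only simple zeros and poles, and has infinitely many poles in a vertical strip.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of the Selberg zeta function of a closed hyperbolic surface can be read off from the action of the geodesic flow on the de Rham cohomology along the horocycles. The cohomological theory of dynamical zeta functions \cite{Gu,Pa,Ju} seeks the same for a general Anosov flow. Its expected form is
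\begin{equation}\label{eq:div}
\ord_\rho\zeta=\sum_k(-1)^k\,(\text{multiplicity of the eigenvalue $\rho$ on }\bH^k),
\end{equation}
where $\zeta$ is the (generalized) semi-classical zeta function and $\bH^k$ is the $k$-th cohomology along the unstable leaves.

For contact Anosov flows, Faure and Tsujii \cite{FT} proved that the semi-classical zeta function $\zeta_{sc}$ is meromorphic and has a band of zeros along the imaginary axis. Tsujii \cite[Theorem 2.10]{T} then stated that, for every $C^\infty$ Anosov flow and every right half-plane, the leaf-wise de Rham complex has a Hilbert completion whose spectra are the zeros of the dynamical Fredholm determinants $d_k$. This implies \eqref{eq:div}. He also conjectured \cite[Remark 2.14]{T} that, for contact flows, the higher cohomology is essentially of finite rank, so that it contributes few singularities to $\zeta_{sc}$.

The purpose of this paper is to find the sharp form of that theorem and to settle the conjecture in dimension three. The theorem turns out to be false as stated. We prove it for all Anosov flows on a half-plane $\Re s>\sigma_*$ (Theorem \ref{th:A}). For every three-dimensional contact Anosov flow we then compute the spectrum in the whole plane, and find that $\sigma_*$ is optimal in general (Theorem \ref{th:B}). For these flows $\bH^1$ has dimension at most one, in agreement with the conjecture. Nevertheless $\zeta_{sc}$ generically has infinitely many poles in a strip (Theorem \ref{th:C}), so that no choice of continuous norms can make \eqref{eq:div} true.

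As in \cite{CV,FT,T}, we lift the flow to a Grassmann bundle, where the unstable bundle becomes an attractor. The main point is that a non-smooth attractor detects transversal derivatives. In dimension three, a resonant state that vanishes on it vanishes identically. The resonances created by the extension therefore cannot be discarded, as is done in \cite[Section 5]{T}. The argument there needs the boundedness of a homotopy operator which amounts to multiplication by a non-smooth function, and this appears to be the step that fails.

Poles of $\zeta_{sc}$ were observed numerically for the open three-disk billiard \cite{ER}. The factorization \eqref{eq:four} below is due to Cvitanovi\'c and Vattay \cite{CV}, and \cite{CVW} predicts that its denominator produces poles. Faure and Guillarmou \cite{FG} proved the horocyclic invariance of the first band of resonant states in dimension three, which is close to Theorem \ref{th:A}(b). The restriction of resonant states to leaves is studied in \cite{W,LP}. The logarithmic term that we exploit is the Anosov cocycle of Hurder and Katok \cite{HK}. Generic simplicity of resonances is treated for expanding maps in \cite{Je}.

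We do not know whether $\zeta_{sc}$ has infinitely many poles for \emph{every} three-dimensional contact flow with non-smooth unstable bundle, or for generic Riemannian metrics. The intermediate cohomology in higher dimensions is also left open.

\section{Definitions and the main results}

\subsection{Anosov flow and zeta functions}
Let $f^t$ be a $C^\infty$ Anosov flow on a closed connected manifold $M$, with splitting $TM=E_0\oplus E_s\oplus E_u$ and $d_u=\dim E_u$. A prime periodic orbit $c$ has period $|c|$ and linearized return map $P_c=P_c^s\oplus P_c^u$.

Let $\pi:G\to M$ be the bundle of $d_u$-planes in $TM$, with tautological bundle $V_G$, induced flow $\hat f^t$ and invariant section $\iota(x)=E_u(x)$. As in \cite{T}, we fix a smooth real line bundle $\hat L$ over $G$ with a smooth linear lift $\hat g^t$ of $\hat f^t$. It induces a flow $g^t$ on $L=\iota^*\hat L$, with multiplier $g_c$ along $c$. For weights $W=W(c,n)$ put
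\[
\cZ[W](s)=\exp\Big(-\sum_c\sum_{n\ge1}\frac{e^{-sn|c|}}{n}\,W(c,n)\Big).
\]
The dynamical Fredholm determinants and the generalized semi-classical zeta function are
\[
d_k=\cZ[W_k],\qquad W_k=\frac{g_c^n\operatorname{Tr}((P_c^u)^{-n})^{\wedge k}}{|\det(1-P_c^{-n})|},\qquad
\zeta=\prod_{k=0}^{d_u}d_k^{(-1)^k}.
\]
They extend meromorphically to $\mathbb C$ \cite{FT,DG}. We write $\ord_\rho$ for the order of vanishing at $\rho$, which is negative at a pole.

\subsection{The leaf-wise complex and its completions}
Let $\Gamma_k$ be the Fr\'echet space of complex sections of $L\otimes(E_u^*)^{\wedge k}$ whose derivatives of all orders along center-unstable leaves exist and are continuous on $M$. The flow acts on it by push-forward operators $\cL^t$. Along each unstable leaf, $L$ carries the dynamical flat connection: two vectors are parallel if their images under $g^{-t}$ become asymptotic, with ratio $1$, as $t\to+\infty$. It defines the exterior derivative $\der:\Gamma_k\to\Gamma_{k+1}$, which commutes with $\cL^t$.

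A \emph{test section} is a smooth section $\psi$ of the bundle
\[
\mathcal E_k=(\hat L\otimes(V_G^*)^{\wedge k})^*\otimes\pi^*(\text{densities on }M)
\]
over $G$. It acts on $\varphi\in\Gamma_k$ by $\langle\varphi,\psi\rangle=\int_M\varphi\cdot\iota^*\psi$.

\begin{Definition}
A \emph{completion of abscissa} $\sigma\in\mathbb R$ is a family of Hilbert spaces $\Lambda_k$, obtained by completing $\Gamma_k$ in continuous norms, such that
\begin{enumerate}
\item $\cL^t$ extends to a strongly continuous semi-group on $\Lambda_k$, and the spectrum of its generator $A_k$ in $\Re s>\sigma$ consists of isolated eigenvalues $\rho$ of finite algebraic multiplicity $\mu_k(\rho)$;
\item $\der$ extends to a bounded operator $\Lambda_k\to\Lambda_{k+1}$.
\end{enumerate}
It is \emph{faithful} if $\langle\cdot,\psi\rangle$ is bounded on $\Lambda_k$ for a dense set of test sections $\psi$. Its cohomology is $\bH^k=\ker\der/\overline{\operatorname{Im}\der}$.
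\end{Definition}

The norms used in \cite{T} are continuous and bound all test sections. The main theorem of \cite{T} asserts that for every $\sigma$ the resulting completion satisfies
\begin{equation}\label{eq:D}
\mu_k(\rho)=\ord_\rho d_k\quad\text{for all }k
\end{equation}
whenever $\Re\rho>\sigma$. Taking Euler characteristics, \eqref{eq:D} implies \eqref{eq:div}.

\subsection{Main result for general Anosov flows}
Let $\sigma_*$ be the infimum of the topological pressures $\Pr(\Phi)$ of the continuous functions $\Phi$ such that, for some $C$ and all $x\in M$, $t\ge0$,
\begin{equation}\label{eq:Phi}
\|g^t(x)\|\cdot\|(Df^t|_{E_u(x)})^{-1}\|\cdot|\det Df^t|_{E_s(x)}|\le C\exp\int_0^t\Phi(f^\tau x)\,d\tau .
\end{equation}

\begin{Theorem}\label{th:A}
Let $f^t$ be a $C^\infty$ Anosov flow and let $\sigma\in\mathbb R$.
\begin{itemize}
\item[(a)] There is a faithful completion of abscissa $\sigma$ which is \emph{minimal}: each $\mu_k(\rho)$ takes the least value possible for a faithful completion. These values do not depend on $\sigma$.
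\item[(b)] A minimal completion satisfies \eqref{eq:D} for $\Re\rho>\max(\sigma,\sigma_*)$. In this region the zeros of $\zeta$ are the eigenvalues on $\bH^0$, with multiplicity.
\item[(c)] If $f^t$ is topologically mixing, then $\dim\bH^{d_u}\le1$ for every completion, faithful or not.
\end{itemize}
\end{Theorem}

\subsection{The case of contact Anosov flows}\label{ss:contact}
Now let $\dim M=3$, let $f^t$ be the Anosov Reeb flow of a contact form $\alpha$, and let $\hat L=|V_G|^{1/2}$. Write $q=q_c\in(-1,1)$ for the stable eigenvalue of $P_c$. Then $g_c=|q|^{-1/2}$ and $\zeta=\zeta_{sc}=\cZ[\,|\det(1-P_c^n)|^{-1/2}]$. Also $\sigma_*=\Pr(-\frac32\phi^u)$, where $\phi^u$ is the infinitesimal expansion rate on $E_u$. The functions
\[
D_j=\cZ\Big[\frac{|q|^{n/2}q^{nj}}{(1-q^n)^2(1-q^{2n})}\Big],\qquad j=0,1,2,3,
\]
are entire (see Subsection \ref{ss:hom}), and comparison of the weights gives
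\begin{equation}\label{eq:four}
d_0=\frac{D_0}{D_2},\qquad d_1=\frac{D_1}{D_3},\qquad\zeta_{sc}=\frac{D_0D_3}{D_1D_2}.
\end{equation}

\begin{Theorem}\label{th:B}
In this setting, take a minimal completion of any abscissa $\sigma$ and let $\Re\rho>\sigma$.
\begin{itemize}
\item[(a)] If $E_u$ is $C^\infty$, then \eqref{eq:D} holds.
\item[(b)] Otherwise $\mu_0(\rho)=\ord_\rho(D_0D_1)$ and $\mu_1(\rho)=\ord_\rho D_1$. The multiplicity of $\rho$ is $\ord_\rho D_0$ on $\bH^0$ and zero on $\bH^1$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor}
If $E_u$ is not $C^\infty$, every faithful completion violates \eqref{eq:D} at each zero of $D_1D_2$ in its half-plane. Such zeros exist in $\mathbb C$, and $\sigma_*$ is one of them if $E_u$ is orientable. In particular, Theorem \ref{th:A}(b) is optimal for the geodesic flow of every closed orientable surface of negative non-constant curvature.
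\end{Corollary}

\begin{proof}
We have $\mu_0(\rho)-\ord_\rho d_0\ge\ord_\rho(D_1D_2)$. If $E_u$ is orientable, $-\log D_1$ is a Dirichlet series with positive coefficients and abscissa of convergence $\sigma_*$. By Landau's theorem it is singular there, so $D_1(\sigma_*)=0$. The same argument always gives a zero of $D_2$. For geodesic flows, smoothness of $E_u$ forces constant curvature \cite{Gh}.
\end{proof}

\begin{Theorem}\label{th:C}
Fix a contact structure $\xi$ on a closed connected $3$-manifold. Among the contact forms with kernel $\xi$ whose Reeb flow is Anosov, there is a $C^\infty$-residual set for which the following hold.
\begin{itemize}
\item[(a)] All zeros of $D_0D_1D_2D_3$ are simple. Thus nothing cancels in \eqref{eq:four}, and the poles of $\zeta_{sc}$ are exactly the zeros of $D_1D_2$.
\item[(b)] For each $\delta<1$ there is $A>0$ such that $\zeta_{sc}$ and $d_0$ have at least $R^\delta$ poles in $\{\Re s>-A,\ |s|\le R\}$ for all large $R$.
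\end{itemize}
\end{Theorem}

Contact Anosov flows are mixing. By Theorem \ref{th:A}(c), formula \eqref{eq:div} would allow at most one pole. For the flows of Theorem \ref{th:C} it therefore fails for \emph{every} completion of sufficiently negative abscissa.

\begin{Remark}
The following example, which is not used below, shows the obstruction quickly. Take the unit-time suspension of a cat map with eigenvalue $\lambda>1$, and let $g^t$ be given by a small smooth potential that is not cohomologous to a constant. Then $d_0(s)$ is close to $1-e^{-s}$ and $d_1(s)=d_0(s+\log\lambda)$. So the leading zero $\rho$ of $d_1$ is not a zero of $d_0$. The eigenfunctional $\nu$ on $\Gamma_1$ for $\rho$ is a measure of Gibbs type, singular along the unstable leaves, whence $\nu\circ\der\ne0$. If $\der$ is bounded, $\nu\circ\der$ makes $\rho$ an eigenvalue of $A_0$, contrary to \eqref{eq:D}.
\end{Remark}

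\section{Extensions}

\subsection{Resonant states on the Grassmann extension}
The set $\cA=\iota(M)$ is a hyperbolic attractor. Fix a small attracting neighborhood $\cU$ whose boundary is smooth and transversal to the flow. Test sections are henceforth cut off so as to be supported in $\cU$. Let $\cK^t=e^{t\bX}$ be the pull-back action on sections of $\mathcal E_k$ over $\cU$, so that $\langle\cL^t\varphi,\psi\rangle=\langle\varphi,\cK^t\psi\rangle$.

We call the images of center-unstable leaves under $\iota$ the \emph{lifted leaves}, and write $\cN_u$ for the union of their conormal bundles. Let $\cN_s=\pi^*(E_0\oplus E_s)^\perp\subset T^*\cU$. These two cones meet only in the zero section. Let $Q_c$ be the derivative of $\hat f^{|c|}$ along the fiber of $\pi$ at a point of $\iota(c)$. We use the following result of Dyatlov and Guillarmou, applied to the time reversal of $\hat f^t$.

\begin{Proposition}[{\cite[Theorems 1, 2, 4 and their proofs]{DG}}]\label{pp:DG}\
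\begin{enumerate}
\item The operator $S(s)=\int_0^\infty e^{-st}\cK^t\,dt:C_c^\infty\to\mathcal D'$ extends meromorphically to $\mathbb C$. On $\Re s\ge\sigma$ it is meromorphic with values in $H^{-N}_{\rm loc}$, for some $N=N(\sigma)$. We have $\WF(S(s)\psi)\subset\cN_s$. For the transposed operator, $S'(s)\phi$ has compact support and wave front set in $\cN_u$.
\item The principal part of $S(s)$ at $\rho$ is $\sum_{i\ge0}(s-\rho)^{-i-1}(\bX-\rho)^i\Pi$, where $\Pi=\Pi^2$ has finite rank. The range of $\Pi$ is
\[
\Res_k(\rho)=\{v:\WF(v)\subset\cN_s,\ (\bX-\rho)^iv=0\text{ for some }i\}.
\]
The range $\Res'_k(\rho)$ of its transpose consists of distributions supported on $\cA$ with wave front set in $\cN_u$.
\item The function $\hat d_k=\cZ[W_k/\det(1-Q_c^n)]$ is entire, and $\ord_\rho\hat d_k=\dim\Res_k(\rho)$.
\end{enumerate}
\end{Proposition}

The wave front bounds for $\hat d_k(s)S(s)\psi$ and $\hat d_k(s)S'(s)\phi$ are locally uniform in $s$. Indeed, if $w_s$ is a localization of one of them, Hartogs' lemma applies to the subharmonic functions $s\mapsto\log|\widehat{w_s}(\eta)|/\log|\eta|$ as $\eta\to\infty$ away from the cone.

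\subsection{Restriction to the leaves}

\begin{Lemma}\label{lm:restr}
Let $v\in H^{-N}(\mathbb R^n)$ have compact support. Let $\Theta$ be a smooth map into $\mathbb R^n$, defined near a compact set $K$, such that ${}^tD\Theta$ annihilates no covector of $\WF(v)$. Then
$I(\Theta',a)=\int a\cdot\Theta'^*v$
is defined and jointly continuous in the $C^\infty$ topology, for $\Theta'$ near $\Theta$ and $a$ supported in $K$. It can be differentiated along smooth families by the chain rule. Moreover $|I(\Theta',a)|\le C\|a\|_{C^r}$ with $r=N+n+1$.
\end{Lemma}

\begin{proof}
As in \cite[Theorem 8.2.4]{Ho}, write $I=(2\pi)^{-n}\int\hat v(\eta)\big(\int a\,e^{i\eta\cdot\Theta'}\big)d\eta$ after localizing. In a conic neighborhood of the wave front set, integration by parts bounds the inner integral by $C\|a\|_{C^r}\langle\eta\rangle^{-r}$, for any $r$. Elsewhere $\hat v$ decays rapidly. All claims follow by dominated convergence.
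\end{proof}

In a foliation box, the center-unstable plaques $W$ vary continuously in the $C^\infty$ topology. By absolute continuity, the volume disintegrates as $J_W\,dW\,d\nu(W)$, where $\nu$ has full support and the positive densities $J_W$ also vary continuously in the $C^\infty$ topology. For $\varphi\in\Gamma_k$ supported in the box,
\begin{equation}\label{eq:fubini}
\langle\varphi,v\rangle=\int\Big(\int_W\varphi\cdot(\iota|_W)^*v\;J_W\,dW\Big)d\nu(W).
\end{equation}
By Lemma \ref{lm:restr}, this extends the pairing by continuity to all $v$ with $\WF(v)\subset\cN_s$. Concentrating $\varphi$ near one plaque, we see that $\langle\cdot,v\rangle=0$ if and only if $v$ restricts to zero on every lifted leaf. In the same way, a distribution on $M$ with wave front set in $(E_0\oplus E_s)^\perp$ vanishes if its restrictions to a dense set of plaques do.

We define finite-dimensional spaces of functionals on $\Gamma_k$ by
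\[
N_k(\rho)=\{\langle\cdot,v\rangle:v\in\Res_k(\rho)\},\qquad
\widetilde N_k(\rho)=N_k(\rho)+N_{k+1}(\rho)\circ\der .
\]
The space $N_k(\rho)$ is spanned by the coefficients of the principal parts at $\rho$ of $\int_0^\infty e^{-st}\langle\cL^t\,\cdot\,,\psi\rangle\,dt$. It is therefore unchanged if $G$ is replaced by a smooth invariant sub-bundle containing $\cA$. Proposition \ref{pp:DG} applies to such a sub-bundle too, with $Q_c$ restricted to its fibers.

\section{Hilbert spaces}
In this section we prove Theorem \ref{th:A}.

\subsection{The minimal completion}
Claim (a) follows from the next proposition.

\begin{Proposition}\label{pp:min}
Every faithful completion of abscissa $\sigma$ satisfies $\mu_k(\rho)\ge\dim\widetilde N_k(\rho)$ for $\Re\rho>\sigma$. There is one for which equality always holds.
\end{Proposition}

\begin{proof}
Let $\mathsf P_k$ be the spectral projector of $A_k$ at $\rho$. If $\langle\cdot,\psi\rangle$ is bounded, then $\langle(s-A_k)^{-1}\varphi,\psi\rangle=\langle\varphi,S(s)\psi\rangle$ for large $\Re s$, hence for $\Re s>\sigma$. Taking residues gives $\langle\mathsf P_k\varphi,\psi\rangle=\langle\varphi,\Pi\psi\rangle$. Since $\Pi$ has finite rank and such $\psi$ are dense, every element of $N_k(\rho)$ factors through $\mathsf P_k$. So does every element of $\widetilde N_k(\rho)$, because $\der\,\mathsf P_k=\mathsf P_{k+1}\der$. This proves the inequality.

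For the construction, take a dense sequence of test sections $\psi_i$. Take $\kappa>\sigma$ such that $\|\cL^t\|_{C^0}\le Ce^{(\kappa-1)t}$ and $\hat d_k\ne0$ on $\Re s\ge\kappa-1$. Put
\[
F_\varphi(s)=\big(\eps_i\langle\varphi,S(s)\psi_i\rangle\big)_{i\ge1}.
\]
Suppose that $\eps_i>0$ decreases fast enough. Then Proposition \ref{pp:DG} and Lemma \ref{lm:restr} show that $\hat d_kF_\varphi$ is a holomorphic $\ell^2$-valued function on $\Re s>\sigma$, with $|\hat d_kF_\varphi(s)|\le B(s)\|\varphi\|_r$. Here $B$ is continuous and $\|\cdot\|_r$ is the leaf-wise $C^r$ norm, with $r=r(\sigma)$. Choose a continuous weight $\varpi>0$ such that $(B^2+|\hat d_k|^2)\varpi$ is integrable on the strip $\Omega=\{\sigma<\Re s<\kappa+1\}$.

Consider the $\ell^2$-valued functions $F$ on $\Re s>\sigma$ such that $\hat d_kF$ is holomorphic and $F(s)=\int_0^\infty e^{-st}\gamma(t)\,dt$ for $\Re s>\kappa$. Those with
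\[
\|F\|^2=\int_0^\infty e^{-2\kappa t}|\gamma(t)|^2dt+\int_\Omega|\hat d_kF|^2\varpi<\infty
\]
form a Hilbert space $\mathcal F_k$. The values of $\hat d_kF$ on a compact set are bounded by a multiple of $\|F\|$. The map $\varphi\mapsto F_\varphi$ is continuous, and it is injective because $\gamma(0)=(\eps_i\langle\varphi,\psi_i\rangle)_i$. It intertwines $\cL^t$ with the shift of $\gamma$, that is, with
\[
F\mapsto e^{st}F(s)-\int_0^te^{s(t-\tau)}\gamma(\tau)\,d\tau .
\]
This is a strongly continuous semi-group on $\mathcal F_k$. For large $\Re z$ its resolvent is
\begin{equation}\label{eq:quot}
F\mapsto\frac{F(s)-F(z)}{z-s}.
\end{equation}
After multiplication by $\hat d_k(z)$, this formula defines a holomorphic family of bounded operators on all of $\Re z>\sigma$. To see this, use the Paley--Wiener theorem for the first term of the norm, a direct bound for $s$ away from $z$, and the maximum principle for $s$ near $z$. So the resolvent is meromorphic on $\Re z>\sigma$. By \eqref{eq:quot}, its residue at $\rho$ maps $F$ to the principal part of $F$ at $\rho$.

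To obtain faithfulness, let $\mathcal F_k^1$ be the domain of the generator, with the graph norm. The semi-group on $\mathcal F^1_k$ has the same resolvent, and $\gamma(0)$ is bounded on $\mathcal F_k^1$. Since the generator of $\cL^t$ acts continuously on $\Gamma_k$, the map $\varphi\mapsto F_\varphi$ is continuous into $\mathcal F_k^1$. Let $\Lambda_k$ be the closure of
\[
\{(F_\varphi,F_{\der\varphi}):\varphi\in\Gamma_k\}\subset\mathcal F^1_k\oplus\mathcal F^1_{k+1},\qquad\mathcal F^1_{d_u+1}=0 .
\]
The functionals $\langle\cdot,\psi_i\rangle$ are bounded on $\Lambda_k$, and $\der$ is bounded since $\der^2=0$. The space $\Lambda_k$ is invariant under the semi-group, hence under the resolvent for large $\Re z$, hence for all $z$ by analytic continuation. Finally, $\mathsf P_k\varphi=0$ exactly when $F_\varphi$ and $F_{\der\varphi}$ are holomorphic at $\rho$, that is, when $\widetilde N_k(\rho)$ annihilates $\varphi$. So $\mathsf P_k$ has rank $\dim\widetilde N_k(\rho)$.
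\end{proof}

\subsection{The half-plane $\Re s>\sigma_*$}
Along $\cA$, the tangent space to the fiber of $\pi$ is $\operatorname{Hom}(E_u,E_0\oplus E_s)$. The derivative of $\hat f^t$ on it has norm at most $C\|(Df^t|_{E_u})^{-1}\|$. We also have $|\det(1-P_c^{-n})|^{-1}\le C|\det P^s_c|^n$. By \eqref{eq:Phi}, the series for $\log(\hat d_0/d_0)$, and for $\log d_k$ and $\log\hat d_k$ with $k\ge1$, converge absolutely on $\Re s>\sigma_*$. In view of Propositions \ref{pp:DG} and \ref{pp:min}, claim (b) reduces to the following lemma.

\begin{Lemma}
If $\Re\rho>\sigma_*$, the map $\Res_0(\rho)\to N_0(\rho)$ is injective.
\end{Lemma}

\begin{proof}
The kernel is invariant under $\cK^t$. It suffices to show that an eigenvector $v$ which restricts to zero on all lifted leaves is zero. Take $\Phi$ as in \eqref{eq:Phi} with $\Pr(\Phi)<\Re\rho$. Adding a small constant, we may assume that \eqref{eq:Phi} holds with an extra factor $e^{-\eps t}$ on the right. Consider the multiplicative cocycle
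\[
\beta_t(x)=\frac{\exp\int_0^t\Phi(f^\tau x)\,d\tau}{\|g^t(x)\|\,|\det Df^t|_{E_s(x)}|}.
\]
Let $\eta:M\to\cU$ be a smooth section and $a$ a smooth section of $\eta^*\hat L$. Put $\eta_t=\hat f^t\circ\eta\circ f^{-t}$ and $a_t=\hat g^t\circ a\circ f^{-t}$. Then
\begin{equation}\label{eq:push}
e^{\rho t}\int_Ma\cdot\eta^*v=\int_Ma_t\cdot\eta_t^*v .
\end{equation}
By the graph transform, $\eta_t\to\iota$ exponentially fast in every $C^r$ norm along the plaques. Bounded distortion then gives $\|a_t\|_{C^r(W)}\le C\|g^t(x)\|$ whenever $f^t(x)\in W$.

Fix a large $T$ and use small plaques. In fiber coordinates put $z_n=\eta_{nT}-\iota$. The mean value theorem gives $z_{n+1}=B_n\cdot(z_n\circ f^{-T})$ for large $n$. Here the matrices $B_n$ are bounded in $C^r$ along the plaques, and $\|B_n\|\le\frac12\beta_T\circ f^{-T}$. The derivatives of $f^{-t}$ along the plaques are bounded, so the Leibniz rule yields $\|z_n\|_{C^r(W)}\le C\beta_{nT}(x)$ whenever $f^{nT}(x)\in W$.

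Let $t=nT$ and disintegrate the right-hand side of \eqref{eq:push} as in \eqref{eq:fubini}. On each plaque $\iota^*v=0$, so $\eta_t^*v=\int_0^1z_n\cdot(\iota+\lambda z_n)^*\partial v\,d\lambda$, where $\partial$ is the fiber derivative. Apply Lemma \ref{lm:restr} to $\partial v$ and change variables by $f^t$. This bounds \eqref{eq:push} by
\[
C\int_M\|g^t\|\,\beta_t\,|\det Df^t|\,dx\le C\int_Me^{\int_0^t\Phi(f^\tau x)d\tau}\,|\det Df^t|_{E_u(x)}|\,dx .
\]
By the volume lemma \cite{BR}, a Bowen ball of length $t$ has volume at most $C|\det Df^t|_{E_u}|^{-1}$. The last integral thus has exponential growth rate at most $\Pr(\Phi)<\Re\rho$. Hence $\eta^*v=0$. Graphs of such sections locally foliate a neighborhood of $\cA$, so $v=0$ there. The eigenvalue equation gives $v=0$ on $\cU$.
\end{proof}

\subsection{The top cohomology}
We use the following theorem of Babillot and Ledrappier, in the form proved in \cite{CRH}. Let the Anosov flow be mixing and let $\phi$ be H\"older. Then, up to a scalar, the strong unstable foliation has a unique positive transverse measure whose holonomy Jacobian from $x$ to $x'$ is $\exp\int_0^\infty(\phi(f^{-t}x')-\phi(f^{-t}x))\,dt$.

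For claim (c), it suffices to show that the continuous functionals $\nu$ on $\Gamma_{d_u}$ with $\nu\circ\der=0$ form a space of dimension at most one. In a foliation box, trivialize $L$ by parallel transport along the unstable plaques. By the Poincar\'e lemma with compact supports and parameters, $\nu(\varphi)$ depends only on the integrals of $\varphi$ over these plaques. It is bounded by the supremum norms of finitely many flow derivatives of these integrals.

So for $\chi\in C_c^\infty(\mathbb R)$, the functional $\nu_\chi=\int\chi(t)\,\nu\circ\cL^t\,dt$ is a transverse complex measure. It takes values in the dual of $L\otimes o(E_u)$, where $o(E_u)$ is the orientation bundle, and it is invariant under holonomy and parallel transport. We may assume that this line bundle is oriented, by lifting the measure to a connected double cover, where the flow is still mixing. The positive and negative parts of its real and imaginary parts are then transverse measures as in the theorem above, with $\phi=\pm\partial_t\log\|g^t\|\,|_{t=0}$. Hence all the $\nu_\chi$ lie in one fixed line. So does their weak limit $\nu$. This finishes the proof of Theorem \ref{th:A}.

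\section{Contact Anosov flows in dimension three}
From now on we work in the setting of Subsection \ref{ss:contact}.

\subsection{Homogeneous functions}\label{ss:hom}
We replace $G$ by the circle bundle $\mathbb P\xi$, where $\xi=\ker\alpha=E_s\oplus E_u$. Then $Q_c=q_c^2$. For $0\le j\le3$ put
\[
b=\tfrac12-j,\qquad[\lambda]=|\lambda|^{1/2}\lambda^{-j}\quad(\lambda\ne0).
\]
We take for $\mathcal E_j$ the line bundle whose sections are the functions on $\xi\setminus0$ with $v(z,\lambda w)=[\lambda]\,v(z,w)$, and put $\cK^tv=v\circ Df^t$. For $j=0,1$ this is the previous bundle, once densities are trivialized by $|\alpha\wedge d\alpha|$. Proposition \ref{pp:DG} holds for all four bundles, with $\hat d_j=D_j$.

Elements $u$ of $\Res'_j(\rho)$ are homogeneous with factor $\lambda^{-2}[\lambda]^{-1}$. The pairing $\int uv$ is taken over $\mathbb P\xi$ with respect to $|\alpha\wedge d\alpha|\,|d\alpha(w,dw)|$. Eigenvectors satisfy $v\circ Df^t=e^{\rho t}v$ and $u\circ Df^{-t}=e^{\rho t}u$.

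The reversed flow has the same functions $D_j$. Let $\Res_j^{\prime-}(\rho)$ be its space $\Res'_j(\rho)$. The elements of this space are supported on the graph of $E_s$. The next lemma uses the classical intertwining integral of $SL(2,\mathbb R)$ in each fiber.

\begin{Lemma}\label{lm:int}
The formula
\[
(\mathcal Iu^-)(z,w)=\int_{\mathbb P\xi_z}u^-(z,w')\,[d\alpha(w,w')]\,|d\alpha(w',dw')|
\]
defines an isomorphism $\mathcal I:\Res^{\prime-}_j(\rho)\to\Res_j(\rho)$ that commutes with the flow.
\end{Lemma}

\begin{proof}
The kernel is smooth for $w\notin E_s$ and $w'$ near $E_s$, and it is invariant under $Df^t$. Integration along the fibers leaves only covectors in $\cN_s$ in the wave front set. So $\mathcal I$ maps into $\Res_j(\rho)$. Take a local symplectic frame close to the directions $E_u$, $E_s$, and write $w=(1,m)$ and $w'=(m',1)$. The kernel is then $(1-mm')^b$, so
\begin{equation}\label{eq:mom}
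\partial_m^k\,\mathcal Iu^-|_{m=0}=(-1)^k\,b(b-1)\cdots(b-k+1)\int m'^k\,u^-\,dm' .
\end{equation}
Since $b\notin\mathbb Z$ and $u^-$ has compact support in $m'$, the map $\mathcal I$ is injective. Both spaces have dimension $\ord_\rho D_j$.
\end{proof}

\subsection{The normal form at a periodic orbit}\label{ss:nf}
For a periodic orbit $c$, put $\ell=2|c|$, $\theta=q_c^2$ and $\lambda_c=-\ell^{-1}\log\theta$. By Sternberg's theorem for area-preserving maps \cite{St}, a local section has $C^\infty$ coordinates in which $d\alpha=dx\wedge dy$ and the second return map is
\[
\cP(x,y)=\big(\theta^{-1}e^{-\omega(xy)}x,\ \theta e^{\omega(xy)}y\big),\qquad\omega(0)=0 .
\]
Put $a_c=\omega'(0)$. These numbers are periods of the Anosov cocycle. By Hurder and Katok \cite[Section 3]{HK}, $E_u$ is $C^\infty$ if they all vanish. We say that the flow is \emph{twisted} if some $a_c$ is non-zero.

Sliding the section along the flow, we arrange that $\alpha=dt+x\,dy$ in a flow box, where the flow is $\partial_t$. The return time $T$ satisfies $dT=\cP^*(x\,dy)-x\,dy$. So it is a smooth function of $xy$, equal to $\ell$ at $0$. We use the frame $\partial_x$, $\partial_y-x\partial_t$ of $\xi$. Eigenvectors take the form $e^{\rho t}v(x,y,m)$ and $e^{-\rho t}u(x,y,m)$ at $w=(1,m)$. We put
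\[
v^\circ(x)=v(x,0,0),\qquad u^\circ(y)=\int u(0,y,m)\,dm .
\]
Thus $v^\circ$ is the restriction of $v$ to the lifted leaf of $c$. By \eqref{eq:mom}, $u^\circ$ is the corresponding restriction of the eigenvector $\mathcal Iu$ of the reversed flow.

A center-unstable plaque meets the section in a curve $y=Y(x)$, and its lift is given by $m=Y'(x)$. Let $J(x)\,dx$ be the conditional measure of $dx\,dy$ on this curve. Fix such a curve with $Y(0)=y_0\ne0$. Its image under $\cP^n$ contains a curve $y=Y_n(x)$ over a fixed interval, with conditional density $J_n$. This curve is parametrized by
\[
\tilde x\mapsto\big(e^{-n\omega}\tilde x,\ \theta^ne^{n\omega}Y(\theta^n\tilde x)\big),\qquad
n\omega=n\,\omega\big(\theta^n\tilde xY(\theta^n\tilde x)\big)=n\theta^n\big(a_cy_0\tilde x+O(\theta^n)\big).
\]
Since $\cP$ preserves area, $J_n\,dx$ is proportional to $J(\theta^n\tilde x)\,d\tilde x$. Differentiating, we obtain, in the $C^\infty$ topology,
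\begin{equation}\label{eq:asym}
Y_n=\theta^n(y_0+o(1)),\quad Y_n'=n\theta^{2n}(a_cy_0^2+o(1)),\quad\frac{J_n'}{J_n}=n\theta^n(2a_cy_0+o(1)).
\end{equation}

\begin{Lemma}\label{lm:vis}
Suppose that the flow is twisted. Let $v\in\Res_j(\rho)$ and $u\in\Res_j'(\rho)$ be non-zero eigenvectors. Then, at every periodic orbit, $v^\circ$ and $u^\circ$ are non-zero on every neighborhood of $0$.
\end{Lemma}

\begin{proof}
By time reversal and Lemma \ref{lm:int}, it suffices to treat $v$. Suppose that $v^\circ=0$ near $0$. By invariance, $v$ restricts to zero on the whole lifted leaf of that orbit. This leaf is dense in $\cA$, so by Lemma \ref{lm:restr} $v$ restricts to zero on every lifted leaf.

Now pass to an orbit $c$ with $a_c\ne0$, and put $v_{ik}=\partial_y^i\partial_m^kv(x,0,0)/(i!\,k!)$. For any test function $\phi$ and any $K$, Taylor's formula and Lemma \ref{lm:restr} give
\[
0=\int\phi(x)\,v(x,Y_n,Y_n')\,dx=\sum_{i+k\le K}\int\phi\,Y_n^i(Y_n')^k\,v_{ik}\,dx+O(\theta^{n(K+1)}).
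\]
By \eqref{eq:asym}, the term with index $(i,k)$ equals
\[
n^k\theta^{n(i+2k)}\Big(a_c^k\,y_0^{i+2k}\int\phi\,v_{ik}\,dx+o(1)\Big).
\]
The scales $n^k\theta^{n(i+2k)}$ have pairwise different orders of magnitude. If some $v_{ik}$ were non-zero, we could take the one with the largest scale, put $K=i+2k$ and divide by that scale, obtaining a contradiction. So all $v_{ik}$ vanish.

Write $v=\mathcal Iu^-$. By \eqref{eq:mom}, all moments in $m'$ of $u^-(x,0,m')$ vanish. Hence $u^-$ restricts to zero over the local center-unstable leaf of $c$, and by invariance over the whole leaf, which is dense. For smooth $\psi$, the fiber integral of $\psi u^-$ has wave front set in $(E_0\oplus E_s)^\perp$, so it vanishes by the remark after \eqref{eq:fubini}. Thus $u^-=0$ and $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
In a flow box, $\mathbf e=\partial_x+Y'(\partial_y-x\partial_t)$ spans $E_u$. By the standard formula for conditional measures, the ratio of the values of $J$ at two points of an unstable leaf is the limit of the ratio of the values of $\|Df^{-t}\mathbf e\|$. So $\mathbf e/J$ is parallel for the dynamical connection, and
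\begin{equation}\label{eq:conn}
\der(\phi\,|\mathbf e|^{1/2})(\mathbf e)=J^{-1/2}\,\mathbf e(J^{1/2}\phi)\,|\mathbf e|^{1/2}.
\end{equation}

Suppose first that $E_u$ is $C^\infty$. We may then replace $G$ by $\cA\cong M$. This gives $\hat d_k=d_k$ and $N_k(\rho)\cong\Res_k(\rho)$. By \eqref{eq:conn}, $\der$ has smooth coefficients, so its transpose maps $\Res_1(\rho)$ into $\Res_0(\rho)$. Hence $\widetilde N_k=N_k$, and Proposition \ref{pp:min} gives (a).

Suppose now that $E_u$ is not $C^\infty$, so that the flow is twisted. We claim that the map
\[
\Res_0(\rho)\oplus\Res_1(\rho)\to\widetilde N_0(\rho),\qquad(v_0,v_1)\mapsto\langle\cdot,v_0\rangle+\langle\der\,\cdot,v_1\rangle,
\]
is injective. Its kernel is invariant, so it suffices to consider a pair of eigenvectors in the kernel. Work at an orbit with $a_c\ne0$. In the coordinates $(x,t)$ on a plaque, $\mathbf e=\partial_x-xY'\partial_t$. Integrating by parts in \eqref{eq:fubini} and using \eqref{eq:conn}, we find that the restrictions to every lifted curve satisfy
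\[
v_0=\Big(\frac d{dx}-\rho\,xY'+\frac{J'}{2J}\Big)v_1 .
\]
Apply this to $Y_n$. By Lemma \ref{lm:restr}, $v_k(x,Y_n,Y_n')=v_k^\circ+O(\theta^n)$ as distributions. In the limit we get $v_0^\circ=(v_1^\circ)'$. Subtract this identity, divide by $n\theta^n$ and use \eqref{eq:asym}. The result is $a_cy_0v_1^\circ=0$. So $v_1^\circ=v_0^\circ=0$, and Lemma \ref{lm:vis} gives $v_0=v_1=0$.

The claim shows that $\dim\widetilde N_0(\rho)=\ord_\rho(D_0D_1)$ and $\dim\widetilde N_1(\rho)=\ord_\rho D_1$. It also shows that composition with $\der$ is injective on $\widetilde N_1(\rho)$. In a minimal completion, $\widetilde N_k(\rho)$ is the dual of $\mathsf P_k\Lambda_k$. So $\der:\mathsf P_0\Lambda_0\to\mathsf P_1\Lambda_1$ is onto, with kernel of dimension $\ord_\rho D_0$. This proves (b). \qed

\section{Perturbation of the contact form}
For real $h\in C^\infty(M)$, let $Y_h$ be the contact vector field with $\alpha(Y_h)=h$. If $X$ is the Reeb field of $\alpha$, then $X+\tau Y_h$ is the Reeb field of $\alpha/(1+\tau h)$. So the forms in Theorem \ref{th:C} correspond to an open subset $\cR$ of the Fr\'echet space of contact vector fields. The bundles $\mathcal E_j$ do not depend on the form. Under the perturbation, $\bX$ becomes $\bX+\tau\bY_h$, where $\bY_h$ is the natural lift of $Y_h$ to $\xi$.

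The idea is that a perturbation at scale $\theta^n$ near a periodic orbit moves a zero of $D_j$ at a speed from which $j$ can be recovered.

\subsection{A local computation}
We use the flow box of Subsection \ref{ss:nf} at an orbit $c$. Let $\chi(t)$ and $H(x,y)$ be real smooth functions supported near the origin, with $\int\chi=1$. Put
\[
h_n=\chi(t)\,\eps^2H(x/\eps,y/\eps),\qquad\eps=\theta^n .
\]

\begin{Proposition}\label{pp:blow}
For eigenvectors $u\in\Res'_j(\rho)$ and $v\in\Res_j(\rho)$,
\[
\lim_{n\to\infty}\big(e^{2\rho\ell}\theta^{-2j-1}\big)^n\int u\,\bY_{h_n}v=\big(j+\tfrac12\big)\int H_{xy}\,v^\circ(x)\,u^\circ(y)\,dx\,dy .
\]
If the flow is twisted, $u$ and $v$ are non-zero and $\Re\rho\ne b\lambda_c$, then the limit is non-zero for some $H$.
\end{Proposition}

\begin{proof}
In the flow box,
\begin{equation}\label{eq:Y}
Y_h=(h-xh_x)\partial_t+(xh_t-h_y)\partial_x+h_x\partial_y .
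\end{equation}
For $h=\chi H$, the operator $\bY_h$ is a combination of $t$-independent operators with coefficients $\chi$, $\chi'$ and $\chi''$. The factors $e^{\pm\rho t}$ of $u$ and $v$ cancel, so the terms with $\chi'$ and $\chi''$ integrate to zero. We are left with
\[
\int u\,\bY_hv=\int u\,\big(Z_H+\rho(H-xH_x)\big)v\;dx\,dy\,dm,
\]
where $Z_H$ is the lift of the Hamiltonian field of $H$:
\[
Z_H=-H_y\partial_x+H_x\partial_y+(H_{xx}+2mH_{xy}+m^2H_{yy})\partial_m-b(H_{xy}+mH_{yy}).
\]
Apply this to $h_n$ and write the base point as $z=(\eps x,\eps y)$. In the variables $(x,y,m)$ the operator becomes $Z_H+\eps^2\rho(H-xH_x)$, and the measure gains a factor $\eps^2$.

All limits below are in the $C^\infty$ topology in the rescaled variables. Since $n\eps^2\to0$, the normal form gives
\[
\cP^n(z)\to(x,0),\qquad\cP^{-n}(z)\to(0,y),\qquad nT(z)-n\ell\to0,
\]
\[
D\cP^{\pm n}(z)=\operatorname{diag}(\eps^{\mp1},\eps^{\pm1})\,(\mathrm{Id}+o(1)).
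\]
The eigenvalue equation and the homogeneity of $v$ therefore give
\[
v(z,m)=e^{-\rho n\ell}\eps^{-b}(1+o(1))\;v\circ\Theta_n(x,y,m),\qquad\Theta_n(x,y,m)\to(x,0,0).
\]
For $u$, parametrize the fiber over $z$ by
\[
w=(D\cP^{-n}(z))^{-1}(1,\tilde m)=\eps^{-1}\big(1+o(1),\,o(1)\big).
\]
The fiber measure becomes $d\tilde m$, and $u(z,w)=e^{-\rho nT}u(\cP^{-n}z,\tilde m)$ is supported in a fixed compact set of values of $\tilde m$. Evaluating the homogeneous function $\bY_{h_n}v$ at $w$ yields a second factor $\eps^{-b}(1+o(1))$, and the slope of $w$ tends to $0$.

Remove the total factor $\eps^{2-2b}e^{-2\rho n\ell}=(\theta^{2j+1}e^{-2\rho\ell})^n$. By the chain rule, what remains is a finite sum of integrals of pull-backs of $u\otimes v$ and $u\otimes\partial v$. The coefficients converge, and the maps converge to
\[
(x,y,\tilde m)\mapsto\big((0,y,\tilde m),(x,0,0)\big).
\]
This map satisfies the hypothesis of Lemma \ref{lm:restr}. Indeed, a covector of $\cN_u$ that kills $\partial_y$ and $\partial_m$ is zero, and so is a covector of $\cN_s$ that kills $\partial_x$. The limit is therefore
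\[
\int u^\circ(y)\big(-H_y\,(v^\circ)'(x)-bH_{xy}\,v^\circ(x)\big)dx\,dy=(1-b)\int H_{xy}\,v^\circ u^\circ\,dx\,dy .
\]

It vanishes for all $H$ only if $u^\circ$ or $v^\circ$ is constant near $0$. By Lemma \ref{lm:vis}, this constant is non-zero. But the eigenvalue equation gives $\theta^{-b}v^\circ(x/\theta)=e^{\rho\ell}v^\circ(x)$, and the same holds for $u^\circ$ by time reversal. A non-zero constant thus forces $\Re\rho=b\lambda_c$.
\end{proof}

\subsection{Dependence on the flow}
Theorem \ref{th:C} is local in $\cR$. So we shrink $\cR$ until one neighborhood $\cU$ serves for all $X\in\cR$ and the periodic orbits persist. For each $j$, fix countable dense sets of test sections $\psi$ and of dual test densities $\phi$ on $\cU$, and put
\[
r_{\phi\psi}(s;X)=\int\phi\,S_X(s)\psi .
\]
Let $\mathfrak E$ be the countable family of the functions $D_j$ and $D_jr_{\phi\psi}$. They are entire in $s$ by Proposition \ref{pp:DG}.

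\begin{Lemma}\label{lm:baire}
There is a residual set $\cR_0\subset\cR$ such that each $X\in\cR_0$ has the following properties.
\begin{enumerate}
\item For $E\in\mathfrak E$ and $R>0$, the function $E(s;X')$ is jointly continuous for $|s|\le R$ and $X'$ in a neighborhood of $X$.
\item For $E\in\mathfrak E$ and every $h$, the limit
\[
\dot E(s)=\lim_{n\to\infty}2^n\big(E(s;X+2^{-n}Y_h)-E(s;X)\big)
\]
exists locally uniformly on $\mathbb C$.
\item The flow is twisted, and $\lambda_c$ takes at least two values.
\end{enumerate}
\end{Lemma}

\begin{proof}
On a far right half-plane, the defining series and integrals show that $E$ is continuous in $X$. Take a disk that meets this half-plane. By Montel's theorem, the set of $X$ with $|E(\cdot\,;X)|\le N$ on the disk is closed. By Baire's theorem, $E$ is locally bounded on the disk for $X$ in an open dense set, and there it is continuous by Vitali's theorem. Intersecting over $E$ and over an exhausting sequence of disks gives (1).

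On a unit disk far enough to the right, $E(s;X+\tau Y_h)$ is $C^2$ in $\tau$. This is because the first two $\tau$-derivatives of the flow, of the periods and of the multipliers grow at most exponentially in time. So the second difference
\[
E(s;X+2\tau Y_h)-2E(s;X+\tau Y_h)+E(s;X)
\]
is $O(\tau^2)$ on that disk. By (1) it is $O(1)$ on the concentric disk of radius $R^4$. By the three circles theorem it is $O(\tau^{3/2})$ on the concentric disk of radius $R$. Consecutive terms of the sequence in (2) thus differ by $O(2^{-n/2})$.

The conditions in (3) are open, and we check that they are dense. Let $h=\chi(t)x^2y^2$ near $c$. By \eqref{eq:Y}, each passage through the flow box is composed with $(x-2\tau x^2y,\ y+2\tau xy^2)$, up to terms of higher order. This changes $a_c$ by $4\tau$. If instead $h=1$ near $c$ and $h=0$ near another orbit $c'$, then $\lambda_c/\lambda_{c'}$ is multiplied by $1+\tau$.
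\end{proof}

Since $b\ne0$, property (3) lets us choose, for any $j$ and $\rho$, an orbit $c$ with $\Re\rho\ne b\lambda_c$. So Proposition \ref{pp:blow} gives, for $X\in\cR_0$ and non-zero eigenvectors $u$ and $v$,
\begin{equation}\label{eq:nonzero}
\int u\,\bY_hv\ne0\quad\text{for some }h .
\end{equation}

\subsection{Proof of Theorem \ref{th:C}(a)}
Put $\Delta=D_0D_1D_2D_3$ and fix $R$. It suffices to show that each non-empty open set $O\subset\cR$ contains a non-empty open set on which the zeros of $\Delta$ in $|s|\le R$ are simple.

Shrink $O$ so that the $D_j$ are jointly continuous on a slightly larger closed disk and have no zeros on its boundary. The number of distinct zeros of $\Delta$ in this disk is bounded and lower semi-continuous. Shrink $O$ around a point where it is maximal. By Rouch\'e's theorem, each zero is then a continuous function $\rho(X)$, and each $\ord_{\rho(X)}D_j$ is constant on $O$.

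Fix such a zero and an index $j$ with $\ord_\rho D_j\ge1$. Let $p$ be the largest order of the pole of $S_X(s)$ at $\rho(X)$ for $X\in\cR_0\cap O$, and take $X$ that attains it. The function $(s-\rho(X'))^p\,r_{\phi\psi}(s;X')$ is holomorphic in a fixed small disk for $X'\in\cR_0$ near $X$. By Lemma \ref{lm:baire}(1), the same holds for all $X'$ near $X$. By Lemma \ref{lm:baire}(2) and Cauchy's formula, this function and $\rho$ have derivatives in the sense of that lemma. Hence $\dot r_{\phi\psi}$ has a pole of order at most $p+1$ at $\rho$. If $p=1$, the coefficient of $(s-\rho)^{-2}$ is $\dot\rho\int\phi\,\Pi\psi$.

On the other hand, the resolvent identity gives
\[
\dot r_{\phi\psi}(s)=\int(S'(s)\phi)\;\bY_h\,S(s)\psi
\]
for large $\Re s$. Both sides are meromorphic, because $\cN_u\cap\cN_s=0$, so this holds on $\mathbb C$. The coefficient of $(s-\rho)^{-2p}$ on the right is $\int u\,\bY_hv$, where $u$ and $v$ are the coefficients of $(s-\rho)^{-p}$ in $S'(s)\phi$ and $S(s)\psi$. These are eigenvectors, and they are non-zero for suitable $\phi$ and $\psi$. By \eqref{eq:nonzero} we get $2p\le p+1$, that is, $p=1$.

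We can now compare the double poles at any $X\in\cR_0\cap O$. Using $\Pi^2=\Pi$ and the density of the $\phi$ and $\psi$, we obtain
\begin{equation}\label{eq:FH}
\int u\,\bY_hv=\dot\rho\int uv\qquad\text{for all }u\in\Res'_j(\rho),\ v\in\Res_j(\rho).
\end{equation}
If $\ord_\rho D_j\ge2$, there are non-zero $u$ and $v$ with $\int uv=0$, contrary to \eqref{eq:nonzero}. So $\rho$ is a simple zero of $D_j$, and we may normalize $\int uv=1$.

Finally suppose that $\rho$ is also a zero of $D_{j'}$ with $j'>j$, with normalized eigenvectors $u'$ and $v'$. By \eqref{eq:FH}, $\int u\,\bY_hv=\dot\rho=\int u'\,\bY_hv'$ for every $h$. Take $h=h_n$ and multiply by $(e^{2\rho\ell}\theta^{-2j-1})^n$. By Proposition \ref{pp:blow}, the left-hand side has a non-zero limit for suitable $c$ and $H$, while the right-hand side is $O(\theta^{2n(j'-j)})$. This contradiction proves (a). \qed

\subsection{Proof of Theorem \ref{th:C}(b)}
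By (a), every zero of $D_2$ is a pole of $\zeta_{sc}$ and of $d_0$. Let $n_A(R)$ be the number of these zeros with $\Re\rho>-A$ and $|\rho|\le R$. We use the results of Jin and Tao for vector bundles \cite[Theorems 1.3, 1.5 and Section 6]{JT}. They state that $n_A(R)$ grows at most polynomially, and that on $t>0$
\[
\sum_{\Re\rho>-A}e^{\rho t}+F_A(t)=\sum_{c,n}\frac{|c|\,|q_c|^{5n/2}}{(1-q_c^n)^2(1-q_c^{2n})}\,\delta(t-n|c|).
\]
Here the Laplace transform of $F_A$ is $O(\langle s\rangle^{10})$ on $\Re s\ge1-A$.

All weights on the right are positive, so their counting argument applies, and we recall it. Test the formula against $\phi((t-T)/l)$. Here $\phi\ge0$ is a bump function with $\phi(0)=1$, $T$ is a large multiple of a fixed period, and $l=e^{-\gamma T}$. There is $B>0$, independent of $A$ and $\gamma$, with the following two properties. The right-hand side is at least $e^{-BT}$, and each zero contributes $O(e^{BT}\,l\,\langle l\rho\rangle^{-K})$ for any $K$.

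The term $F_A$ contributes $O(e^{(1-A)T}l^{-10})$, which is $o(e^{-BT})$ if $A>1+B+10\gamma$. For fixed $\eps>0$, the zeros with $|\rho|>l^{-1-\eps}$ also contribute $o(e^{-BT})$, by the polynomial bound. Hence
\[
n_A(l^{-1-\eps})\ge C^{-1}\,l^{-1+2B/\gamma}.
\]
Successive values of $l$ have a fixed ratio. Taking $\gamma$ large and $\eps$ small, we get $n_A(R)\ge R^\delta$ for all large $R$. \qed

\end{document}
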